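# Hyperuniformity and Gaussian fluctuations in symmetric exclusion subject to an atypical current, beyond the diffusive scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the symmetric simple exclusion process on the $d$-dimensional torus of side $N$, biased by its total current and activity. Fluctuating hydrodynamics predicts that the bias makes the system hyperuniform and replaces diffusive by ballistic relaxation. We prove this in every dimension for a bias of size $N^{-\gamma}$, with $\gamma>0$ arbitrarily small. We compute the dynamical structure factor of the driven process uniformly over wave vectors and identify the Gaussian limit of the density fluctuations. At the final time, the predicted structure factor also holds for a small fixed bias, uniformly in the volume, down to wave vectors equal to any power of the bias. The proof controls the whole hierarchy of cumulants, starting from the absence of zeros of a generating polynomial.

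## 1 Introduction

Observe a large particle system during a long time $T$, and weight each trajectory by $e^{\lambda\cdot Q_T}$, where $Q_T$ is the total current. This selects trajectories carrying an atypical current. When $T\to\infty$, the weighted process becomes, away from times $0$ and $T$, a stationary Markov process called the *driven process* [9]. Its rates are non-local and involve the principal eigenvector of a matrix of exponential size.

**Question.** What are the density fluctuations of the driven process in a large system, when the bias is not tuned to the size of the system?

### 1.1 Predictions

Macroscopic fluctuation theory [1] describes a bias $\lambda$ of order $1/N$ per jump. In that regime, Bodineau, Derrida, Lecomte and van Wijland [3] computed long-range correlations on the ring, at intermediate times and at the final time.

Jack, Thompson and Sollich [12] argued that the same Gaussian computation applies to any small bias, in any dimension. For symmetric exclusion at density $\rho$, with $\sigma=\rho(1-\rho)$, it gives the structure factor and relaxation rate
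$$S(k)\approx\frac{\sigma|k|}{\sqrt{|k|^2+4\sigma|\lambda|^2}},\qquad \omega(k)\approx|k|\sqrt{|k|^2+4\sigma|\lambda|^2}.$$
On scales larger than $1/|\lambda|$ both are linear in $|k|$. The system is then *hyperuniform*, and the dynamical exponent is $1$ instead of $2$. Karevski and Schütz [14] predicted conformal invariance of this regime in one dimension.

### 1.2 Earlier rigorous results

The closest result is due to Dagallier [11]. He obtained the limiting fluctuation process for weakly asymmetric exclusion on the ring, at density $1/2$, for a bias $\lambda/N$ subject to a smallness condition. His proof refines the relative entropy method of Jara and Menezes [13]. For unconditioned fluctuations, that method has reached dimensions $d\le3$ [13, 15]. The limit of infinite bias on the ring is exactly solvable [17].

To our knowledge, there was no proof of the predicted fluctuations in dimension $d\ge2$, nor for a small bias with $N|\lambda|\to\infty$. In the second case the macroscopic theory no longer provides a starting point, since the torus is much larger than the length $1/|\lambda|$.

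### 1.3 Approach

We work with the exact principal eigenvector, through the hierarchy of its cumulants. The hierarchy does not close, but going up by a fixed number of orders gains a fixed power of the bias. A polynomial bound at a very high order therefore gives sharp estimates at low orders. We obtain such a bound from the stability of a generating polynomial.

Several ingredients have precedents.

- Borcea, Brändén and Liggett [5] proved that symmetric exclusion preserves stability. Our Lemma 3.1 is a variant of their result.
- Stability-preserving semigroups and Lee–Yang properties of spin Hamiltonians have recently been studied, and used to bound spectral gaps [7, 18, 20, 21].
- The hierarchy resembles the one Lieb wrote for the Bose gas [16].
- The use of a priori bounds to justify an expansion in a massless phase goes back to [8].

The main new steps are Lemma 3.3 and Proposition 4.3.

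Section 2 states the results. Section 3 gives the a priori bounds and Section 4 the key linear estimate. Sections 5 and 6 treat the final time and the driven process. Two technical lemmas are proven in the appendices.

## 2 Definitions and results

### 2.1 Model and notation

Let $\mathbb T_N=(\mathbb Z/N\mathbb Z)^d$ with $d\geq 1$, and $V=N^d$. The letter $a$ runs over the $2d$ unit vectors. There are $n$ particles, at most one per site, and each jumps to each empty neighbouring site at rate $1$. Set $\rho=n/V$ and $\sigma=\rho(1-\rho)$.

Let $Q_T\in\mathbb Z^d$ be the sum of all jumps up to time $T$, and $\mathcal K_T$ their number. For $\lambda\in\mathbb R^d$ and $\beta\ge0$, the **biased dynamics** has density proportional to $e^{\lambda\cdot Q_T+\beta\mathcal K_T}$. With $r_a=e^{\beta+\lambda\cdot a}$, its tilted generator is
$$\mathcal GF(\eta)=\sum_{x,a}\eta_x(1-\eta_{x+a})\big[r_aF(\eta^{x,x+a})-F(\eta)\big].$$
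Let $E_n$ be the principal eigenvalue on $n$-particle configurations, and $\mu=\mu_n$ the probability measure with $\mu\mathcal G=E_n\mu$. As $T\to\infty$, the law of $\eta(T)$ tends to $\mu$, and $\eta(T/2+\cdot)$ tends to the stationary driven process. Expectation for the latter is written $\mathbb E$.

The strength of the bias is measured by
$$g=\sum_a(r_a-1)\ \ge\ |\lambda|^2+2d\beta,\qquad \varepsilon=\max(\sqrt g,1/N).$$
For a small pure current bias, $g\sim|\lambda|^2$.

Wave vectors $k$ belong to $(2\pi/N)\mathbb T_N$, and $|k|$ is the distance to $2\pi\mathbb Z^d$. Put $\hat\eta_k=\sum_xe^{ik\cdot x}\eta_x$ and
$$D(k)=\sum_ar_a(1-\cos k\cdot a),\qquad v(k)=(1-2\rho)\sum_ar_a\sin k\cdot a,$$
$$\omega=\sqrt{D(D+4\sigma g)},\qquad S=\frac{\sigma D}{\omega},\qquad m_*=\frac{2\sigma D}{D+\omega}.$$
The structure factor at the final time is $m(k)=V^{-1}\mathrm{Var}_\mu(\hat\eta_k)$.

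### 2.2 Results

Fix $A\ge2$, as large as desired, and assume throughout that $1/A\le\rho\le1-1/A$.

**Theorem 2.1 (final time, arbitrary volume).** There is $\varepsilon_0=\varepsilon_0(d,A)>0$ such that, if $\varepsilon\le\varepsilon_0$, then for all $k\ne0$,
$$|m(k)-m_*(k)|\le\varepsilon^{1/11}m_*(k)+\varepsilon^A.$$

There is no upper bound on $N$ in this statement. The next two results concern the driven process and assume
$$N^{-A}\le g\le N^{-1/A}.\tag{2.1}$$

**Theorem 2.2 (dynamical structure factor).** Under (2.1), for $N\ge N_0(d,A)$, all $k\neq0$ and all $t\ge0$,
$$\Big|V^{-1}\mathbb E\big[\hat\eta_k(t)\hat\eta_{-k}(0)\big]-S(k)e^{-\omega(k)t+iv(k)t}\Big|\le\varepsilon^{1/11}S(k).$$

In particular, for $|k|\ll\sqrt g$,
$$S(k)\sim\tfrac12\sqrt{\sigma/g}\,|k|,\qquad\omega(k)\sim2\sqrt{\sigma g}\,|k|.$$
This is the prediction of [12].

For smooth $f$ on $\mathbb R^d/\mathbb Z^d$, define the fluctuation field in the moving frame by
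$$Y^N_t(f)=\sum_x(\eta_x(t)-\rho)f\Big(\frac{x-t\mathbf v}N\Big),\qquad\mathbf v=(1-2\rho)\sum_ar_a\,a.$$

**Theorem 2.3 (Gaussian fluctuations).** Assume (2.1), that $\rho$ converges, and that $N^2g\to\theta\in[0,\infty]$. The following limits hold in finite-dimensional distributions. In each case $Y$ is the stationary solution with zero spatial mean, driven by a vector space-time white noise $d\mathcal W$.

1. If $\theta<\infty$, then $V^{-1/2}Y^N_{N^2t}$ converges to the solution of
$$dY=-\sqrt{\Delta^2-4\sigma\theta\Delta}\;Y\,dt+\sqrt{2\sigma}\,\nabla\cdot d\mathcal W.$$
2. If $\theta=\infty$, put $c=2\sqrt{\sigma g}$. Then $(cN/\sigma V)^{1/2}\,Y^N_{Nt/c}$ converges to the solution of
$$dY=-\sqrt{-\Delta}\;Y\,dt+\sqrt2\,\nabla\cdot d\mathcal W.$$

For $d=1$, Theorems 2.1 and 2.2 give formulas (60) and (58) of [3] in the symmetric case. Item 1 is the limit found in [11], now without a smallness condition and in any dimension. The limit in item 2 has covariance proportional to $|k|e^{-|k||t|}$. For $d=1$ it is the spatial derivative of a space-time Gaussian free field, as expected from [14].

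### 2.3 Heuristics and structure of the proof

**Step 1: an exact equation.** The function $u(h)=\log\mu(e^{h\cdot\eta})$ solves a second-order equation. Two derivatives at $h=0$ give
$$2gm^2+2Dm-2\sigma D=\text{remainder}.$$
The positive root of the left side is $m_*$. The remainder contains a fourth cumulant with two points at neighbouring sites. It must be shown to be much smaller than $|k|^2$.

**Step 2: a priori bounds.** Stability bounds all cumulants polynomially. It also shows that each cumulant is small as soon as one of its wave vectors is small.

**Step 3: a linear estimate.** Derivatives of $u$ solve the linearised equation. We bound its solutions with a weight that measures the time needed to damp a given collection of modes.

**Step 4: dynamics.** The same estimate gives a polynomial mixing time, and then controls all multi-time cumulants.

### 2.4 Discussion of the results

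**Fixed bias.** The limit $k\to0$ at fixed $g$ is not reached. Theorem 2.1 only shows that $m(k)$ becomes smaller than any power of $g$. Theorems 2.2 and 2.3 need a volume polynomial in $1/g$.

**External field.** Weakly asymmetric exclusion corresponds to $\beta<0$, where our proof of stability fails. The results thus extend [11] only at zero field. We also fix the number of particles, let $T\to\infty$ first, and do not prove tightness in path space.

**Quantum spins.** For $\lambda=0$, the operator $-\mathcal G$ is an easy-plane XXZ ferromagnet. Theorem 2.2 is then Bogoliubov's formula for its ground state, on tori whose side is any fixed power of the healing length $g^{-1/2}$. The Gross–Pitaevskii regime for Bose gases [2] corresponds to the first power.

## 3 Preliminaries: stability and cumulants

Constants in $\lesssim$ and $\asymp$ depend on $d$, $A$ and the number of wave vectors involved. We write $X\prec X'$ if, for each $\kappa>0$, $|X|\le\varepsilon^{-\kappa}X'$ once $\varepsilon$ is below a threshold depending only on $\kappa$ and these data.

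### 3.1 Stability

A polynomial is *stable* if it does not vanish when all variables have positive imaginary part. We use the following published facts.

- **(S1)** Stable polynomials, together with $0$, are closed under products, derivatives, limits at bounded degree, positive rescaling or identification of variables, and real specialisation [19].
- **(S2)** Let $T$ be a linear operator on multi-affine polynomials. If its symbol $T[\prod_x(z_x+z'_x)]$ is stable, then $T$ maps stable polynomials to stable polynomials or $0$, also in the presence of extra variables [4].
- **(S3)** A real multi-affine stable polynomial satisfies $\partial_{z_x}P\,\partial_{z_y}P\ge P\,\partial_{z_x}\partial_{z_y}P$ at real points [6].
- **(S4)** A quadratic form with non-negative coefficients and exactly one positive eigenvalue is stable [10].

Identify a measure with its generating polynomial $P(z)$. Write $P^t$ for the polynomial of its image under $e^{t\mathcal G}$.

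**Lemma 3.1.** The map $P\mapsto P^t$ preserves stability, also in the presence of extra variables.

*Proof.* By Trotter's formula it suffices to treat one bond $\{x,y\}$. A positive rescaling of $z_y$ removes $\lambda$. The symbol is then
$$z_xz_y+z'_xz'_y+c(z_xz'_y+z_yz'_x)+b(z_xz'_x+z_yz'_y),$$
with $c=e^{-t}\cosh(e^\beta t)$ and $b=e^{-t}\sinh(e^\beta t)$. Its eigenvalues are proportional to $1\pm(b+c)$ and $-1\pm(c-b)$. Since $b+c\ge1$ and $0<c-b\le1$, exactly one is positive. Apply (S4) and (S2). ∎

Starting from a monomial and letting $t\to\infty$, we see that the polynomial $P_n$ of $\mu_n$ is stable. Set
$$u_n(h)=\log P_n(e^h),\qquad u=u_n,\qquad \mathcal D=\{h:|\mathrm{Im}\,h_x|<\pi/4\text{ for all }x\}.$$

Let $\tilde{\mathbb E}$ describe the biased process seen backwards from the final time, in the limit $T\to\infty$. For $\tau_1\le\dots\le\tau_j$,
$$\tilde{\mathbb E}\Big[F_0(\eta(0))\prod_iF_i(\eta(\tau_i))\Big]=\mu F_je^{(\tau_j-\tau_{j-1})(\mathcal G-E_n)}\cdots F_1e^{\tau_1(\mathcal G-E_n)}F_0 .$$
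This is the time reversal of the driven chain, started from $\mu$. Write $\tilde{\mathbb E}_h$ for its tilt by $e^{h\cdot\eta(0)-u(h)}$.

**Lemma 3.2.** On $\mathcal D$, for all sites $x_i$ and times $\tau_i$,
$$\Big|\tilde{\mathbb E}_h\prod_i\eta_{x_i}(\tau_i)\Big|\le1,\qquad|\mathrm{Im}(u_{n\pm1}-u_n)|\le\pi/4.$$

*Proof.* A homogeneous stable polynomial has no zero whose arguments all lie in an open interval of length $\pi$. Hence, if $P+z_0Q$ is homogeneous and stable with $P,Q\ne0$, locating its root in $z_0$ gives
$$|\arg(P/Q)|\le\pi/4\quad\text{on }e^{\mathcal D}.\tag{3.1}$$

Inserting $\eta_x$ replaces a stable polynomial $Q_0+z_xQ_1$ by $z_xQ_1$, which is stable or zero. We may assume $Q_0,Q_1\neq0$. Both $Q_0+z_0Q_1$ and $z_xQ_1+z_0Q_1$ are stable, and remain so under the evolution. By (3.1), $Q_0^t/Q_1^t$ and $(z_xQ_1)^t/Q_1^t$ have argument at most $\pi/4$ in modulus. Thus $|(z_xQ_1)^t|\le|(Q_0+z_xQ_1)^t|$. Inserting the variables in decreasing order of $\tau_i$ proves the first bound.

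For the second, evolve $(z_x+z_0)\prod_{y\in B}z_y$, where $|B|=n$ and $x\notin B$. Rescale $z_0$, normalise and let $t\to\infty$. This shows that $P_{n+1}+z_0P_n$ is stable, and (3.1) applies. The same holds with $n-1$ in place of $n$. ∎

### 3.2 Cumulants with a small wave vector

Write $\partial_x=\partial/\partial h_x$ and $D_k=\sum_xe^{ik\cdot x}\partial_x$. For a list $\mathbf k=(k_1,\dots,k_\ell)$ put $D_{\mathbf k}=\prod_iD_{k_i}$. The *coefficients* of a function $\phi$ analytic near $0$ are
$$\phi(\mathbf k)=V^{-1}D_{\mathbf k}\phi\,|_{h=0}.$$
For example $m(k)=u(k,-k)$. We write $\|\phi\|\prec M$ if $\phi(\mathbf k)\prec M$ uniformly on lists of each fixed length $\ell\ge1$. For a set $B$ of indices, $\mathbf k_B$ is the sublist and $K_B$ its sum.

Define
$$\varepsilon_*=\varepsilon^{2A},\qquad\langle k\rangle=\max(|k|,\varepsilon_*),\qquad s(k)=\frac{\langle k\rangle}{\langle k\rangle+\varepsilon},\qquad\Theta(\mathbf k)=\big(\varepsilon+\max_i\langle k_i\rangle\big)^2.$$
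Let $\underline s(\mathbf k)$ and $\bar s(\mathbf k)$ be the minimum and maximum of $s$ on a list. Set $\underline s(\emptyset)=1$ and $\Theta(\emptyset)=\varepsilon^2$. The function $s$ is subadditive. For $k\neq0$,
$$D\asymp|k|^2,\qquad\omega\asymp|k|(|k|+\varepsilon),\qquad S\asymp m_*\asymp\frac{|k|}{|k|+\varepsilon}.$$

Choose $c_0=c_0(d,A)>0$ with $m_*(k)\ge2c_0s(k)$ for $|k|\ge\varepsilon_*$. From now on we assume
$$|m(k)-m_*(k)|\le c_0s(k)\quad\text{for all }k\ne0.\tag{H}$$
This hypothesis is removed in Section 5.

**Lemma 3.3.** For lists of length at least $2$, $u(\mathbf k)\prec\underline s(\mathbf k)$.

*Proof.* Let $\mu^h$ be the tilt of $\mu$ by $e^{h\cdot\eta}$. By (S3), distinct sites are negatively correlated under $\mu^h$ for real $h$. Put $c(y)=-\mathrm{Cov}_\mu(\eta_0,\eta_y)\ge0$ for $y\ne0$. Since the number of particles is fixed,
$$m(k)=\sum_{y\ne0}c(y)(1-\cos k\cdot y).$$

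Let $N_B$ be the number of particles in a set $B$. The mean $\mu^h(N_B)$ increases with $h_x$ for $x\in B$ and decreases with $h_x$ for $x\notin B$. For real $\|h\|_\infty\le1/2$, it therefore lies between its values at $h=-\mathbf 1_B$ and $h=\mathbf 1_B$.

By (S1) the generating polynomial of $N_B$ has real roots, so $N_B$ is a sum of independent Bernoulli variables. Tilting each of them gives
$$|\mu^h(N_B)-\mu(N_B)|\le2\,\mathrm{Var}_\mu(N_B)=2\sum_{x\in B,\,y\notin B}c(y-x).$$
Let $f_x=\cos k\cdot x$ or $\sin k\cdot x$, and $\Psi(h)=\mu^h(f\cdot\eta)-\mu(f\cdot\eta)$. Integrate the last bound over the level sets of $f$, and use the Fourier series of $|\sin|$:
$$\frac{|\Psi(h)|}{V}\le\sum_{y\ne0}c(y)|e^{ik\cdot y}-1|=\frac8\pi\sum_{j\ge1}\frac{m(jk)}{4j^2-1}\lesssim s(k)\log\frac{e}{s(k)}\prec s(k).$$
Here (H) gave $m(jk)\lesssim\min(1,js(k))$.

On $\mathcal D$, Lemma 3.2 gives $|\Psi|\le2V$. Fix a real direction $h$ with $\|h\|_\infty\le1$. On $|t|\le\varepsilon^\kappa$, the Taylor polynomial of degree $j$ of $t\mapsto\Psi(th)$ is $\prec V(s(k)+\varepsilon^{j\kappa})$. For large $j$ this is $\prec Vs(k)$. Its coefficient of order $i$ is then $\prec\varepsilon^{-i\kappa}Vs(k)$. As $\kappa$ is arbitrary, polarisation concludes the proof. ∎

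Put $\rho_x(h)=\partial_xu$. Since $\partial_x=V^{-1}\sum_qe^{-iq\cdot x}D_q$ and $u$ is translation invariant, the lemma gives
$$|D_{\mathbf k}\rho_x(0)|+|D_{\mathbf k}\partial_x\partial_yu(0)|\prec\underline s(\mathbf k).\tag{3.2}$$

### 3.3 The equation and its linearisation

Let $\alpha_{x,a}=r_ae^{h_{x+a}-h_x}-1$. If $U(h)$ is the logarithm of the generating function of a measure evolving under $\mathcal G$, then
$$\partial_tU=\mathcal H[U]:=\sum_{x,a}\alpha_{x,a}\big[\partial_xU(1-\partial_{x+a}U)-\partial_x\partial_{x+a}U\big],\qquad\partial_x^2U=\partial_xU(1-\partial_xU).\tag{3.3}$$
The second identity expresses $\eta_x^2=\eta_x$. In particular $\mathcal H[u]=E_n$.

Set $w_{x,a}=\alpha_{x,a}+\alpha_{x+a,-a}$ and $b_x=\sum_a(\alpha_{x,a}-w_{x,a}\rho_{x+a})$. Then $\mathcal H[u+\phi]=E_n+\mathcal A\phi+\frac12\Gamma(\phi,\phi)$, where
$$\mathcal A\phi=\sum_xb_x\partial_x\phi-\tfrac12\sum_{x,a}w_{x,a}\partial_x\partial_{x+a}\phi,\qquad\Gamma(\phi,\phi')=-\sum_{x,a}w_{x,a}\partial_x\phi\,\partial_{x+a}\phi'.$$

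Call $\phi$ *neutral* if it is unchanged when a constant is added to $h$. Its coefficients then vanish on lists containing $0$. Define the *contact coefficients*
$$\phi^a(\mathbf k;K)=V^{-1}\sum_xe^{iK\cdot x}D_{\mathbf k}\partial_x\partial_{x+a}\phi(0)=V^{-1}\sum_qe^{-iq\cdot a}\phi(\mathbf k,K-q,q).$$
Write $b[\mathbf k]=D_{\mathbf k}b_0(0)$ and $w_a[\mathbf k]=D_{\mathbf k}w_{0,a}(0)$. For neutral $\phi$, Leibniz's rule gives
$$(\mathcal A\phi)(\mathbf k)=-\sum_i\Omega(k_i)\phi(\mathbf k)+\sum_{|B|\ge2}b[\mathbf k_B]\phi(\mathbf k_{B^c},K_B)-\tfrac12\sum_{a,B}w_a[\mathbf k_B]\phi^a(\mathbf k_{B^c};K_B),\tag{3.4}$$
where
$$\Omega(k)=D(k)+2g_km(k)-iv(k),\qquad g_k=\sum_a(r_a-1)\cos k\cdot a=g+O(g|k|^2).$$

We have $|r_a-1|\lesssim\varepsilon$, $0\le w_a[\emptyset]\le g$ and $|w_a[k]|\lesssim\varepsilon|k|$. Each derivative $D_k$ falling on an exponential gives a factor $O(|k|)$. With (3.2), this yields
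$$|w_a[\mathbf k]|\lesssim\Theta(\mathbf k)\underline s(\mathbf k),\qquad|b[\mathbf k]|\prec\Theta(\mathbf k)\underline s(\mathbf k)\quad(\mathbf k\ne\emptyset).\tag{3.5}$$

## 4 A key linear estimate

Fix $\zeta\in i\mathbb R$ and define $k_\zeta\ge0$ by $k_\zeta(k_\zeta+\varepsilon)=|\zeta|$. In this section $\langle k\rangle$ is replaced by $\max(|k|,\varepsilon_*,k_\zeta)$ in the definitions of $s$ and $\Theta$. This only increases them, so (3.2) and (3.5) remain true.

By (H), $\mathrm{Re}\,\Omega\ge0$ everywhere, and $\mathrm{Re}\,\Omega\asymp\omega$ for $|k|\geq\varepsilon_*$. Also $|v(k)|\lesssim\varepsilon|k|$. Hence
$$\Big|\zeta+\sum_i\Omega(k_i)\Big|\gtrsim\Theta(\mathbf k)\bar s(\mathbf k)\qquad\text{if }\max_i|k_i|\ge\varepsilon_*.\tag{4.1}$$

### 4.1 The weight

The terms of (3.4) merge wave vectors, and a merged vector can be much more weakly damped than its parts. The following weight accounts for this.

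A list may now contain *ordinary* entries $k\neq0$ and *heavy* entries $q^\sharp$. In a heavy entry $q$ may be $0$, and $s(q^\sharp)=1$ by convention.

A *move* replaces a non-empty sublist $\mathbf k_B$ by a single entry with wave vector $K_B$. The new entry may be ordinary if $K_B\ne0$. It may be heavy if $\mathbf k_B$ contains a heavy entry. The *factor* of the move is $\underline s(\mathbf k_B)/\bar s(\mathbf k_B)$. Define
$$W(\mathbf k)=\max_{\text{sequences of moves}}\ \frac{\text{product of the factors}}{\bar s(\text{final list})}.$$
Put $W=0$ if an ordinary entry equals $0$. Otherwise $W\ge1/\bar s\ge1$. We have $W(\mathbf k,q)\le W(\mathbf k,q^\sharp)$. A list with sum $K\ne0$ has $W\lesssim1/s(K)$.

**Lemma 4.1.**

1. For any non-empty list and any $B$, possibly empty,
$$\underline s(\mathbf k_B)\,W(\mathbf k_{B^c},K_B^\sharp)\lesssim\bar s(\mathbf k)W(\mathbf k).\tag{4.2}$$
2. Fix a partition of $\{1,\dots,p\}$ and a list $\mathbf Q$ of wave vectors indexed by its blocks. Let $\mathbf q$ be uniform among $p$-tuples with block sums $\mathbf Q$. Then
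$$W(\mathbf k,\mathbf q^\sharp)\lesssim(1+\Sigma(\mathbf q))\,W(\mathbf k,\mathbf Q^\sharp),$$
where $\Sigma\ge0$ has mean $\prec\varepsilon$.

The proof is in Appendix A.

Given a list $\mathbf k$ and a function $H$ on $\mathbb T_N^p$, set
$$\hat H(\mathbf q)=\sum_xe^{i\mathbf q\cdot x}H(x),\qquad[H]=\max_{\mathbf q}\frac{|\hat H(\mathbf q)|}{W(\mathbf k,\mathbf q^\sharp)}.$$
By Lemma 4.1(2), $[\mathbf 1_{x_j=x_i+y}H]\prec[H]$ for any $y$. Let $H^\circ$ be $H$ times the indicator that the $x_i$ are distinct. Then $[H^\circ]\prec[H]$.

For symmetric $G=G^\circ$, the generator of $p$ exclusion particles acts by
$$LG=\Big(\Delta G+2\sum_{i<j}\mathbf 1_{x_i\sim x_j}G\Big)^\circ,$$
where $\Delta$ is the sum of the $p$ lattice Laplacians.

**Lemma 4.2.** Let $p\ge2$ and let $G=G^\circ$ be symmetric, with $[G]\prec X$ and $[(\zeta-L)G]\prec M$. Then
$$[\mathbf 1_{x_2=x_1+a}G]\prec X(\varepsilon+M/X)^{\vartheta},\qquad\vartheta=5^{1-p}.$$

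The proof is in Appendix B.

### 4.2 The estimate

Consider neutral functions $\phi$ and $F$ such that
$$(\zeta-\mathcal A)\phi=F+\sum\Gamma(\phi',\phi'')+\text{constant},\tag{4.3}$$
$$\partial_x^2\phi-(1-2\rho_x)\partial_x\phi=-2\sum\partial_x\phi'\,\partial_x\phi''.\tag{4.4}$$
Both sums run over the same bounded collection of pairs $(\phi',\phi'')$. Each $\phi'$ and $\phi''$ has non-zero coefficients only on lists with one prescribed sum. Let $k'$ bound the norms of these sums.

**Proposition 4.3.** Suppose that, for some $Z>0$,
$$F(\mathbf k)\prec Z\,\Theta(\mathbf k)\bar s(\mathbf k)W(\mathbf k),\qquad\|\phi'\|\,\|\phi''\|\prec Z.$$
Suppose also that one of the following a priori bounds holds:

- $\zeta=0$ and $\|\phi\|\prec Z\varepsilon/\varepsilon_*$;
- (2.1) holds and $\|\phi\|\prec N^CZ$, with $C$ independent of the length of the list.

Then:

**(a)** $\phi(\mathbf k)\prec ZW(\mathbf k)$ and $\phi^a(\mathbf k;K)\prec ZW(\mathbf k,K^\sharp)$.

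**(b)** If moreover $F(\mathbf k)\prec\sqrt\varepsilon\,Z\bar s(\mathbf k)W(\mathbf k)$ for all lists and $(\varepsilon+k'^2)\|\phi'\|\|\phi''\|\prec\sqrt\varepsilon\,Z$, then
$$\phi^a(\mathbf k;K)\prec\varepsilon^{1/10}ZW(\mathbf k,K^\sharp)\qquad\text{when all }|k_i|\le2\sqrt\varepsilon.$$

*Proof.* Let $X_\ell$ be the maximum of $|\phi(\mathbf k)|/W(\mathbf k)$ over non-empty ordinary lists of length at most $\ell$, with $X_0=0$. For $\mathbf k$ of length $\ell$, Lemma 4.1(2) gives
$$\phi^a(\mathbf k;K)\prec X_{\ell+2}W(\mathbf k,K^\sharp).\tag{4.5}$$
By (3.5), the coefficients of $\Gamma(\phi',\phi'')$ are $\prec Z\Theta$. Steps 1 and 2 improve (4.5), and Step 3 closes the hierarchy.

**Step 1: arbitrary wave vectors.** Split $\mathbf k$ into $\mathbf k^-$, the entries with $|k_i|\le\varepsilon$, and the remaining entries $\mathbf k^+$. Let $p=|\mathbf k^+|+2$ and $j=\ell+2$. Put
$$G(x)=V^{-1}D_{\mathbf k^-}\partial_{x_1}\cdots\partial_{x_p}\phi(0).$$
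Then $\hat G(\mathbf q)=\phi(\mathbf k^-,\mathbf q)$. With $[\cdot]$ relative to $\mathbf k^-$, we have $[G]\le X_j$.

Equations (4.4), (3.2) and (4.2) give $[\mathbf 1_{x_1=x_2}G]\prec X_{j-1}+Z$. By inclusion–exclusion,
$$[G-G^\circ]\prec X_{j-1}+Z.\tag{4.6}$$

Apply the derivatives defining $G$ to (4.3). In $\mathcal A$, split
$$\alpha_{x,a}=(e^{h_{x+a}-h_x}-1)+(r_a-1)e^{h_{x+a}-h_x}.$$
By (3.2), (4.2) and (4.5), a term carrying $i$ derivatives of $\phi$ has $[\cdot]\prec X_i$, and $i\le j+2$. It gains a factor $\varepsilon$ if it contains $r_a-1$. It also gains a factor $\varepsilon$ if an entry of $\mathbf k^-$ differentiates an exponential, since then $|k|\le2\varepsilon s(k)$.

For $r_a=1$, the function $b$ vanishes at $h=0$ and $w$ vanishes to second order. All remaining terms therefore have $i<j$, except for two types.

- One $\partial_{x_i}$ falls on $b$. These terms sum to $\Delta G$.
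- Two of them fall on $w$ in the second-order part of $\mathcal A$. On distinct points, these terms sum to $2\sum_{i<i'}\mathbf 1_{x_i\sim x_{i'}}G$.

Together with (4.6), this proves
$$[(\zeta-L)G^\circ]\prec M_j:=X_{j-1}+\varepsilon X_{j+2}+(1+|\zeta|)Z.$$
Now $\phi^a(\mathbf k;K)$ is the Fourier transform of $\mathbf 1_{x_2=x_1+a}G$ at $(K,0,\mathbf k^+)$. As $s\ge1/2$ on $\mathbf k^+$, (4.2) bounds the weight at that point by a constant times $W(\mathbf k,K^\sharp)$. Lemma 4.2 and (4.6) give, for some $\vartheta=\vartheta(j)>0$,
$$\phi^a(\mathbf k;K)\prec\big[X_j(\varepsilon+M_j/X_j)^\vartheta+M_j\big]W(\mathbf k,K^\sharp).\tag{4.7}$$

**Step 2: small wave vectors.** Suppose all $|k_i|\le2\sqrt\varepsilon$. Take $p=2$ and $G(x,y)=V^{-1}D_{\mathbf k}\partial_x\partial_y\phi(0)$, with $[\cdot]$ relative to $\mathbf k$.

Apply $D_{\mathbf k}\partial_x\partial_y$ to (4.3), for $x\ne y$. Consider the terms containing $r_a-1$, and those in which an entry of $\mathbf k$ differentiates an exponential. As in Step 1, they have $[\cdot]\prec\sqrt\varepsilon(X_{\ell+4}+Z)$.

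The other terms are computed exactly. For $r_a=1$ and $x\sim y$, those coming from $\mathcal A\phi$ are $D_{\mathbf k}$ applied to
$$L\,\partial_x\partial_y\phi+\partial_x^2\phi+\partial_y^2\phi-(1-2\rho_y)\partial_x\phi-(1-2\rho_x)\partial_y\phi.$$
Those from $\Gamma(\phi',\phi'')$ come from $2(\partial_x\phi'\partial_y\phi''+\partial_y\phi'\partial_x\phi'')$. For non-neighbours only $L\,\partial_x\partial_y\phi$ is present. Use (4.4) and write $\delta=\partial_x-\partial_y$. Up to the errors above, on distinct points,
$$(\zeta-L)G^\circ=V^{-1}D_{\mathbf k}\Big\{\partial_x\partial_yF-2\cdot\mathbf 1_{x\sim y}\Big[(\rho_x-\rho_y)\,\delta\phi+\sum\delta\phi'\,\delta\phi''\Big]\Big\}(0).$$
For $x\sim y$, the derivative $D_{\mathbf k_B}(\rho_x-\rho_y)$ carries a factor $|K_B|\lesssim\sqrt\varepsilon$. Each of $\delta\phi'$ and $\delta\phi''$ carries a factor $\sqrt\varepsilon+k'$. Thus
$$[(\zeta-L)G^\circ]\prec\sqrt\varepsilon X_{\ell+4}+Z',$$
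where $Z'=Z$ if $|\zeta|\lesssim1$, and $Z'=\sqrt\varepsilon Z$ under the hypotheses of (b). Lemma 4.2 with $p=2$ gives
$$\phi^a(\mathbf k;K)\prec X_{\ell+4}\big(\sqrt\varepsilon+Z'/X_{\ell+4}\big)^{1/5}W(\mathbf k,K^\sharp).\tag{4.8}$$

**Step 3: closing the hierarchy.** Let $\mathbf k$ have length $\ell\geq1$.

If all $|k_i|<\varepsilon_*$, then (2.1) fails, so the first a priori bound holds. Since $W\gtrsim\varepsilon/\varepsilon_*$ on such lists, $\phi(\mathbf k)\prec ZW(\mathbf k)$.

Otherwise insert (3.4) in (4.3), and use (4.1). We bound each term after division by $\Theta\bar sW(\mathbf k)$. The sources contribute $\prec Z$. By (3.5) and (4.2), the terms containing $b$ contribute $\prec X_{\ell-1}$. For the contact terms there are two cases.

- If $\Theta(\mathbf k)\le4\varepsilon$, use (4.8) with $Z'=Z$. For any $0<\kappa\le1/10$, Young's inequality bounds their contribution by $\varepsilon^\kappa X_{\ell+4}+\varepsilon^{-4\kappa}Z$.
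- If $\Theta(\mathbf k)>4\varepsilon$, the terms with $|B|\le1$ have $|w_a[\mathbf k_B]|\lesssim\sqrt\varepsilon\,\Theta(\mathbf k)\underline s(\mathbf k_B)$. By (4.5) they contribute $\prec\sqrt\varepsilon X_{\ell+2}$. The terms with $|B|\ge3$ contribute $\prec X_{\ell-1}$. For $|B|=2$, use (4.7) with $j=\ell$, and note that $|w_a[\mathbf k_B]|\lesssim\Theta(\mathbf k)\underline s(\mathbf k_B)/(1+|\zeta|)$. They contribute
$$\prec X_\ell(\varepsilon+M/X_\ell)^\vartheta+M,\qquad M=X_{\ell-1}+\varepsilon X_{\ell+2}+Z.$$

The term $X_\ell(\varepsilon+M/X_\ell)^\vartheta$ can be removed. Indeed, for any small $\kappa'>0$, either $X_\ell\le\varepsilon^{-\kappa'}M$, or this term is a positive power of $\varepsilon$ times $X_\ell$ and is absorbed by the left side. Therefore
$$X_\ell\prec X_{\ell-1}+\varepsilon^\kappa X_{\ell+4}+\varepsilon^{-4\kappa}Z.$$
Induction on $\ell$ removes $X_{\ell-1}$. Iterating $i$ times gives
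$$X_\ell\prec\varepsilon^{i\kappa}X_{\ell+4i}+\varepsilon^{-4\kappa}Z.$$
Both a priori bounds give $X_{\ell+4i}\prec\varepsilon^{-C'}Z$ with $C'$ independent of $i$. Take $i$ large, then $\kappa$ small, to get $X_\ell\prec Z$. Now (4.5) gives (a), and (4.8) gives (b). ∎

## 5 Correlations at the final time

Here $\zeta=0$. Fix $k\ne0$, and put $\chi_\pm=D_{\pm k}u$ and $\phi=D_kD_{-k}u$. By Lemma 3.3, their coefficients are $\prec s(k)$.

Denote by $\mathcal H_k$, $\mathcal A_k$ and $\mathcal H_{k,-k}$ the operators in which $\alpha$ is replaced by $D_k\alpha$ or $D_kD_{-k}\alpha$, with $\rho_x$ unchanged. Differentiating $\mathcal H[u]=E_n$ gives
$$-\mathcal A\chi_\pm=\mathcal H_{\pm k}[u],$$
$$-\mathcal A\phi=F+\Gamma(\chi_+,\chi_-),\qquad F=\mathcal H_{k,-k}[u]+\mathcal A_k\chi_-+\mathcal A_{-k}\chi_+.\tag{5.1}$$
The second identity in (3.3) gives (4.4) for all three functions.

**Bounds on the sources.** We have
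$$D_k\alpha_{x,a}=(e^{ik\cdot(x+a)}-e^{ik\cdot x})(1+\alpha_{x,a}).$$
In the part coming from "$1$", the terms symmetric in $x$ and $x+a$ cancel. What remains is the Laplacian of $e^{ik\cdot x}$, of size $|k|^2$. In the other part, $|D_{\mathbf q}\alpha(0)|\lesssim\sqrt{\Theta(\mathbf q)}\,\underline s(\mathbf q)$. Hence
$$\mathcal H_k[u](\mathbf q)\prec|k|^2+|k|\sqrt{\Theta(\mathbf q)}\,\underline s(\mathbf q),\qquad F(\mathbf q)\prec|k|^2+|k|s(k)\sqrt{\Theta(\mathbf q)}.$$

Suppose $|k|\le\sqrt\varepsilon$. On lists with sum $\mp k$,
$$\Theta(\mathbf q)\gtrsim\Theta(k),\qquad\bar s(\mathbf q)W(\mathbf q)\ge\max\big(1,\underline s(\mathbf q)/s(k)\big).$$
Also $|k|\le s(k)\sqrt{\Theta(k)}$. So Proposition 4.3(b) applies to $\chi_\pm$ with $Z=s(k)^2$, and to $\phi$ with $Z=\langle k\rangle^2/\varepsilon^2$. The first a priori bound holds in both cases, because $s(k)\gtrsim\varepsilon_*/\varepsilon$. We obtain
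$$\chi_\pm^a(\emptyset;\mp k)\prec\varepsilon^{1/10}s(k),\qquad\phi^a(\emptyset;0)\prec\varepsilon^{1/10}\langle k\rangle^2/\varepsilon^2.\tag{5.2}$$
For every $k$, both quantities are also $\prec1$.

**The quadratic equation.** Evaluate (5.1) at $h=0$, using $D_k\rho_x(0)=m(k)e^{ik\cdot x}$ and $\mu(\eta_0(1-\eta_a))=\sigma+c(a)$. This gives
$$2g_km^2+2Dm-2\sigma D=2\sum_ar_a(1-\cos k\cdot a)\,c(a)+R,\tag{5.3}$$
$$|R|\lesssim\varepsilon|k|\max_{a,\pm}|\chi_\pm^a(\emptyset;\mp k)|+g\max_a|\phi^a(\emptyset;0)|.$$

In particular $R\prec\varepsilon$. Divide (5.3) by $2D$ and average over $|k|\ge\varepsilon^{1/3}$. The average of $m$ over all wave vectors is $\sigma$, and the excluded ones form a fraction $O(\varepsilon^{1/3})$. Since $c(a)\ge0$, we get $c(a)\prec\varepsilon^{1/3}$.

Next, $R\prec\varepsilon^{1/10}\langle k\rangle^2$. This follows from (5.2) if $|k|\le\sqrt\varepsilon$, and from $\varepsilon|k|+g\lesssim\sqrt\varepsilon|k|^2$ otherwise. As $2gm_*^2+2Dm_*=2\sigma D$, (5.3) becomes
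$$(m-m_*)\big(g(m+m_*)+D\big)\prec\varepsilon^{1/10}\langle k\rangle^2.$$
For $|k|\ge\varepsilon_*$ use $gm_*+D\ge\omega/2$. For $0<|k|<\varepsilon_*$ we have $g=\varepsilon^2$, and we use $m+m_*\ge|m-m_*|$. Thus
$$m-m_*\prec\begin{cases}\varepsilon^{1/10}m_*,&|k|\ge\varepsilon_*,\\ \varepsilon^{1/20}s(k),&0<|k|<\varepsilon_*.\end{cases}\tag{5.4}$$

**Proof of Theorem 2.1.** Replace $(\lambda,\beta)$ by $(t\lambda,t\beta)$ with $t\in[0,1]$. The quantities $\varepsilon$, $s$, $m_*$ and $m$ are continuous in $t$, and $\varepsilon$ is non-decreasing. At $t=0$, $m=\sigma V/(V-1)$ and $m_*=\sigma$, so (H) holds.

If $\varepsilon_0$ is small, (5.4) shows that (H) implies (H) with $c_0/2$ in place of $c_0$. By continuity, (H) and (5.4) hold at $t=1$. Finally $s(k)\le\varepsilon^{2A-1}\le\varepsilon^A$ when $|k|<\varepsilon_*$. ∎

## 6 Time decorrelation and fluctuations of the driven process

Assume (2.1) from now on. Then every $k\ne0$ has $|k|\ge\varepsilon_*$, and (H) is known to hold.

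### 6.1 Polynomial mixing

**Lemma 6.1.** There are $C=C(d,A)$ and $t_0\le N^C$ such that any two rows of the transition matrix of the reversed driven chain at time $t_0$ are within total variation distance $1/2$.

*Proof.* We first show that $E_n$ is strictly concave in $n$. Put $\psi_\pm=u_{n\pm1}-u_n$. Lemma 3.2 and the Borel–Carathéodory inequality give $\|\psi_\pm\|\lesssim1/V$. By (3.3),
$$\mathcal A\psi_\pm+\tfrac12\Gamma(\psi_\pm,\psi_\pm)=E_{n\pm1}-E_n.$$
The sum $\phi=\psi_++\psi_-$ is neutral. It satisfies (4.3) and (4.4) with $F=0$, the pairs $(\psi_\pm,\psi_\pm/2)$ and $k'=0$. Proposition 4.3(b) with $Z=V^{-2}$ gives $\phi^a(\emptyset;0)\prec\varepsilon^{1/10}V^{-2}$. Since $\partial_x\psi_\pm(0)=\pm1/V$, evaluation at $h=0$ yields
$$E_{n+1}+E_{n-1}-2E_n=-\frac{2g}V(1+o(1)).\tag{6.1}$$

Let $R=e^{t\mathcal G}$, and view configurations as sets. By Lemma 3.1, the polynomial $\sum_{\eta,\eta'}R(\eta,\eta')\prod_{x\notin\eta}z'_x\prod_{x\in\eta'}z_x$ is stable.

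Take $|B|=|B'|=n-1$, distinct $x,y\notin B$ and distinct $x',y'\notin B'$. Write $R_{xx'}=R(B+x,B'+x')$, and so on. Extracting coefficients by (S1) leaves a stable polynomial in $z'_x,z'_y,z_{x'},z_{y'}$. Applying (S3) to $z'_x,z'_y$ gives, for all real $z_{x'},z_{y'}$,
$$(R_{xx'}z_{x'}+R_{xy'}z_{y'})(R_{yx'}z_{x'}+R_{yy'}z_{y'})\ge R_-R_+z_{x'}z_{y'}.$$
Here $R_-=R(B,B')$ and $R_+=R(B+x+y,B'+x'+y')$. The discriminant condition implies
$$\big(\sqrt{R_{xx'}R_{yy'}}-\sqrt{R_{xy'}R_{yx'}}\big)^2\le R_-R_+.$$

Within a sector, the entries of $e^{\mathcal G}$ lie between $e^{-N^{C_1}}$ and $e^{N^{C_1}}$. So for $t\ge1$, the entries of $R$ in the $j$-particle sector lie between $e^{tE_j-N^{C_2}}$ and $e^{tE_j+N^{C_2}}$. By (6.1) and (2.1), at some $t_0\le N^C$ every ratio $R_{xx'}R_{yy'}/(R_{xy'}R_{yx'})$ is within $e^{-N}$ of $1$.

Any cross-ratio of $R$ in the $n$-particle sector is a product of at most $V^2$ such ratios, so it lies in $[1/2,2]$. The transition matrix $e^{-t_0E_n}\mu(\eta')R(\eta',\eta)/\mu(\eta)$ has the same cross-ratios. Any two of its rows are therefore within a factor $2$ of each other. ∎

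### 6.2 Multi-time cumulants

Let $J$ be a finite set, with wave vectors $k_j\ne0$ and frequencies $\nu_j\in\mathbb R$. Write $\nu_J=\sum_j\nu_j$. Let $u^J_\tau(h)$ be the joint cumulant of the $\hat\eta_{k_j}(\tau_j)$ under $\tilde{\mathbb E}_h$. Set $\phi^\emptyset=u$ and
$$\phi^J(h)=\int_{\mathbb R_+^J}e^{-i\nu\cdot\tau}\big(u^J_\tau(h)-u^J_\tau(0)\big)\,d\tau.$$

These functions satisfy the second a priori bound of Proposition 4.3 whenever $Z$ is at least a fixed negative power of $N$. For $\max\tau_j\le Nt_0$, use Lemma 3.2 and Cauchy's estimates. For larger times, a coefficient of $u^J_\tau$ is a cumulant with a time gap of at least $\max\tau_j/|J|$. By Lemma 6.1 this region contributes less than any power of $N$. So $\|\phi^J\|\prec N^{C}$, where $C$ depends only on $d$, $A$ and $|J|$.

Apply (3.3) to
$$U=\log\tilde{\mathbb E}\exp\Big(h\cdot\eta(0)+\sum_j\xi_j\hat\eta_{k_j}(\tau_j)\Big).$$
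Shifting all times together gives $\sum_j\partial_{\tau_j}U=\mathcal H[U]-E_n$. Extract the coefficient of $\prod_j\xi_j$. On $\{\tau_j=0\}$ we have $u^J_\tau=D_{k_j}u_\tau^{J\setminus j}$. Integration by parts then gives
$$(i\nu_J-\mathcal A)\phi^J=\sum_{j\in J}D_{k_j}\phi^{J\setminus j}+\tfrac12\sum\Gamma(\phi^{J_1},\phi^{J_2})+\text{constant}.\tag{6.2}$$
The last sum is over ordered splittings of $J$ into two non-empty sets. Equation (4.4) holds with the pairs $(\phi^{J_1},\phi^{J_2}/2)$.

Suppose $|J|\ge2$ and $\nu_J=0$. Let $VC_J(\nu)$ be the integral of $e^{-i\nu\cdot\tau}$ times the cumulant of the $\hat\eta_{k_j}(-\tau_j)$ under $\mathbb E$, over $\tau$ modulo a common shift. At $h=0$, the integration by parts has $VC_J$ as its boundary term at infinity. Thus
$$C_J(\nu)=\sum_j\phi^{J\setminus j}(k_j)+\tfrac12\sum\Gamma(\phi^{J_1},\phi^{J_2})(\emptyset)-\tfrac12\sum_aw_a[\emptyset]\,(\phi^J)^a(\emptyset;0).\tag{6.3}$$

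### 6.3 Proof of Theorem 2.2

Take $(k_1,\nu_1)=(k,\nu)$ and $(k_2,\nu_2)=(-k,-\nu)$. Then
$$C(\nu):=C_{\{1,2\}}=V^{-1}\int e^{i\nu t}\,\mathbb E[\hat\eta_k(t)\hat\eta_{-k}(0)]\,dt\ \ge0.$$
Let $|\nu|\le N^{C_3}$, with $C_3$ a large constant, and put $M=m_*(k)/(|\nu|+\omega(k))$.

Apply Proposition 4.3 to $\phi^{\{1\}}$, with $\zeta=i\nu$, $F=D_ku$ and $Z=m_*(k)/\Theta(k)$. Its coefficients are supported on lists with sum $-k$, so $\|\phi^{\{1\}}\|\prec Z/s(k)\asymp M$.

On the list $(-k)$, the contact terms in (3.4) are $\prec\varepsilon\sqrt{\Theta(k)}Z$ by (a). If $\Theta(k)>4\varepsilon$, this is at most $\sqrt\varepsilon\,m_*$. Otherwise (b) applies and gives $\varepsilon^{1/10}m_*$. Hence
$$\phi^{\{1\}}(-k)-\frac{m(k)}{i\nu+\Omega(-k)}\prec\varepsilon^{1/10}M.$$
The coefficient $\phi^{\{2\}}(k)$ is the complex conjugate of $\phi^{\{1\}}(-k)$.

Now apply Proposition 4.3(b) to $\phi^{\{1,2\}}$, with $\zeta=0$ and $Z=M/\varepsilon^2$. Its hypotheses follow from $M\lesssim(|k|+\varepsilon)^{-2}$. So the last term of (6.3) is $\prec\varepsilon^{1/10}M$. Up to such an error,
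$$C(\nu)=\frac{2m\,\mathrm{Re}\,\Omega-2g_km^2}{|i\nu+\Omega(-k)|^2}=\frac{2Dm+2g_km^2}{|i\nu+\Omega(-k)|^2}.$$
By (5.4), and since $D+2gm_*=\omega$,
$$C(\nu)-\frac{2\sigma D}{(\nu+v)^2+\omega^2}\prec\varepsilon^{1/10}M.$$
The integral of the error over $|\nu|\le N^{C_3}$ is $\prec\varepsilon^{1/10}S(k)$.

It remains to bound the high frequencies. The total jump rate of the driven process is $E_n$ plus the unbiased exit rate, hence $O(V)$. Therefore
$$\int_{|\nu|>N^{C_3}}C(\nu)\,d\nu\lesssim\sup_{t\le N^{-C_3}}V^{-1}\mathbb E|\hat\eta_k(t)-\hat\eta_k(0)|^2\lesssim V^2N^{-C_3}.$$
This and the tail of the Lorentzian are negligible for large $C_3$. Fourier inversion concludes the proof. ∎

### 6.4 Proof of Theorem 2.3

Take $k_j=2\pi p_j/N$ with fixed $p_j\in\mathbb Z^d\setminus\{0\}$. Let $s_1$ and $\omega_1$ be the values of $m_*$ and $\omega$ at a shortest non-zero wave vector. Then $\omega_1\asymp\varepsilon^2s_1$, and $W\lesssim1/s_1$ on all lists.

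We claim that $\|\phi^J\|\prec s_1\omega_1^{-|J|}$ for $J\ne\emptyset$, uniformly in $\nu$. Argue by induction, starting from $\|D_{k_j}u\|\prec s_1$. Put $Z=s_1^2\omega_1^{-|J|}$. In (6.2), the first source is $\prec s_1\omega_1^{1-|J|}\asymp\varepsilon^2Z$, and $\|\phi^{J_1}\|\|\phi^{J_2}\|\prec Z$. Proposition 4.3(a) proves the claim. Then (6.3) gives
$$C_J(\nu)\prec s_1\omega_1^{1-|J|}.$$

Let $\varphi_j$ be smooth and compactly supported, and consider the variables
$$(Vs_1)^{-1/2}\int\varphi_j(t)\,e^{-iv(k_j)t/\omega_1}\,\hat\eta_{k_j}(t/\omega_1)\,dt.$$
By Fourier inversion, their joint cumulant is $\prec(Vs_1)^{1-|J|/2}$. Since $Vs_1\gtrsim1/\varepsilon$, it tends to $0$ for $|J|\ge3$. The variables are centred, and their covariances converge by Theorem 2.2 and translation invariance. They therefore converge jointly to Gaussian variables.

Theorem 2.2 also gives asymptotic continuity in $L^2$ on the time scale $1/\omega_1$. This removes the smoothing in time. The bound $S(2\pi p/N)\lesssim|p|s_1$ extends the result from Fourier modes to smooth test functions. Finally, as $k\to0$,
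$$D(k)\sim|k|^2,\qquad v(k)=\mathbf v\cdot k+O(\varepsilon|k|^3).$$
The limiting covariances are thus those of the two stated equations. ∎

## Appendix A. Proof of Lemma 4.1

Let $\mathbf k$ be any list, possibly empty or with heavy entries. Let $\mathbf q^\sharp$ consist of $p\ge1$ heavy entries with sum $Q$. Define $\Sigma_0$ as the maximum of $1$ and of the numbers $1/s(Q_I+K_B)$. Here $Q_I$ is the sum of a proper non-empty part of $\mathbf q$, $\mathbf k_B$ is any sublist, and $Q_I+K_B\ne0$. We prove
$$W(\mathbf k,\mathbf q^\sharp)\lesssim\Sigma_0\max\Big\{1,\ \max_B\underline s(\mathbf k_B)W(\mathbf k_{B^c},Q+K_B)\Big\}\le\Sigma_0\,W(\mathbf k,Q^\sharp).\tag{A.1}$$
The second inequality follows from the definition of $W$.

For the first, fix a sequence of moves. Call an entry *marked* if it descends from some $q_i$. Suppose the final list has a marked entry that is heavy or does not contain all the $q_i$. Then the value of the sequence is at most $\Sigma_0$.

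Otherwise, consider the first ordinary entry containing all the $q_i$. Let $\mathbf k_B$ be the other original entries it contains. Moves on disjoint sets commute. So the moves not used to build this entry form a sequence for $(\mathbf k_{B^c},Q+K_B)$. It suffices to show that the moves which do build it have product of factors $\lesssim\Sigma_0\,\underline s(\mathbf k_B)$.

This is clear if $B$ is empty. Otherwise let $y_0$ be the entry of $\mathbf k_B$ with smallest $s$. Follow the entries $y_0,y_1,\dots,y_r$ containing it, until $y_r$ is merged with a marked entry $y'$. By subadditivity, the move producing $y_{i+1}$ has factor $\lesssim s(y_i)/s(y_{i+1})$. The merger with $y'$ has factor at most $s(y_r)/s(y')\le\Sigma_0s(y_r)$. The product telescopes, and all other factors are at most $1$. This proves (A.1).

For item 1, use (A.1) with $p=1$, so that $\Sigma_0=1$. If $B$ and $B'$ are disjoint, merging $B\cup B'$ in one move gives
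$$\underline s(\mathbf k_B)\,\underline s(\mathbf k_{B'})\,W(\mathbf k_{(B\cup B')^c},K_{B\cup B'})\le\bar s(\mathbf k)W(\mathbf k).$$
Also $1\le\bar s(\mathbf k)W(\mathbf k)$. These two bounds give (4.2).

For item 2, apply (A.1) to one block after another. Each $Q_I$ is uniformly distributed and $1/s(q)=1+\varepsilon/\langle q\rangle$. Given the other blocks, $\Sigma_0-1$ therefore has mean $\lesssim\varepsilon\log(1/\varepsilon)$. Integrating the blocks successively proves the claim. ∎

## Appendix B. Proof of Lemma 4.2

Normalise $X=1$. Fix $\mathbf q$ and put $W_0=W(\mathbf k,\mathbf q^\sharp)$. For a partition $\mathcal P$ of $\{1,\dots,p\}$, define
$$H_{\mathcal P}(x)=\sum_ye^{i\mathbf q\cdot y}H(x+y),$$
where $y$ runs over the tuples constant on blocks. Equivalently, $H_{\mathcal P}(x)$ is the average of $e^{-i\mathbf q'\cdot x}\hat H(\mathbf q')$ over all $\mathbf q'$ with the same block sums as $\mathbf q$.

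Split $\hat H$ in the proportions $1:\Sigma$ given by Lemma 4.1(2). This gives $H_{\mathcal P}=H'+H''$ with
$$\|H'\|_{\ell^2}\lesssim[H]W_0,\qquad\|H''\|_\infty\prec\varepsilon[H]W_0.\tag{B.1}$$
The $\ell^2$ norm is taken on tuples modulo translations of the blocks. In particular $\|H_{\mathcal P}\|_\infty\prec[H]W_0$.

Summing first over the translation fixed by a constraint shows that
$$\|(\mathbf 1_{x_j=x_i+y}H)_{\mathcal P}\|_\infty\le\|H_{\mathcal P'}\|_\infty,\tag{B.2}$$
where $\mathcal P'$ merges the blocks of $i$ and $j$.

Let $c_{\mathcal P}=\|G_{\mathcal P}\|_\infty/W_0$. By (B.2), it suffices to bound $c_{\mathcal P}$ for partitions with a block of size at least $2$. Fix such a $\mathcal P$. Let $c'$ be the maximum of $c_{\mathcal P'}$ over strictly coarser partitions, or $0$ if there is none.

Let $L_{\mathcal P}$ generate independent stirring processes, one for each block, in which neighbouring particles of the same block may exchange. It commutes with translations of the blocks. Let $\mathbf 1_{\mathcal P}$ and $\mathbf 1_{\ne}$ indicate that the points are distinct within blocks, and overall. Since $G$ is symmetric,
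$$(L_{\mathcal P}-L)G=(\mathbf 1_{\mathcal P}-\mathbf 1_{\ne})\Delta G-2\sum_{i<j\text{ in different blocks}}\mathbf 1_{x_i\sim x_j}G.$$
After inclusion–exclusion, every term contains a constraint joining two blocks. As $\Delta$ commutes with block translations, (B.1) and (B.2) give
$$\|(\zeta-L_{\mathcal P})G_{\mathcal P}\|_\infty\prec(M+c')W_0.$$

Modulo block translations, $L_{\mathcal P}$ is a symmetric walk on a connected graph with at least $N-1$ vertices and rates at least $1$. For a function $f$ of mean zero on such a graph, summing along a path gives $\|f\|_\infty^2\lesssim\|f\|_2\,\mathcal E(f)^{1/2}$, where $\mathcal E$ is the Dirichlet form. This implies Nash's inequality $\|f\|_2^6\lesssim\|f\|_1^4\,\mathcal E(f)$. The transition kernel at time $\tau$ therefore has $\ell^2$ norm $\lesssim\tau^{-1/4}+N^{-1/2}$.

Since $\zeta$ is imaginary, Duhamel's formula and (B.1) give, for $\tau\ge1$,
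$$c_{\mathcal P}\prec\tau^{-1/4}+\sqrt\varepsilon+\tau(M+c').$$
Optimising in $\tau$, and using also $c_{\mathcal P}\prec1$, we get
$$c_{\mathcal P}\prec(\varepsilon+M+c')^{1/5}.$$
Induction from the coarsest partition takes at most $p-1$ steps and proves the lemma. ∎
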